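\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\title{Weak o-minimality: Two-cardinal models and omitting types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hanf numbers for two-cardinal models and for omitting types in countable weakly o-minimal theories. They are $\beth_\omega$ and $\beth_{\omega_1}$, as for arbitrary countable theories, and so the same holds for dp-minimal theories. For each $n\geq 1$ we give a weakly o-minimal theory having a $(\kappa,\lambda)$-model exactly when $\lambda\leq\kappa\leq\beth_n(\lambda)$. Next, for each countable $\alpha\geq 1$ we give one with a complete type which is omitted exactly in the infinite cardinalities up to $\beth_\alpha$. Finally we show that the Hanf number for omitting a complete type is still $\beth_{\omega_1}$ for weakly o-minimal expansions of real closed fields.
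\end{abstract}

\maketitle

\section{Introduction}

This note concerns two classical transfer theorems and the extent to which minimality assumptions improve them. All languages are countable. Given a unary predicate $P$, a \emph{$(\kappa,\lambda)$-model} is a model of cardinality $\kappa$ in which $P$ has infinite cardinality $\lambda$. Vaught~\cite{vaught} showed that if for every $n$ a theory has a $(\kappa,\lambda)$-model with $\kappa\geq\beth_n(\lambda)$, then it has $(\kappa,\lambda)$-models for all $\kappa\geq\lambda$. Morley~\cite{morley} showed that a type omitted in models of cardinality at least $\beth_\alpha$ for every $\alpha<\omega_1$ is omitted in arbitrarily large models. Neither bound can be lowered in general, the second not even for complete types~\cite{shelah}. One says that the Hanf numbers of the two problems are $\beth_\omega$ and $\beth_{\omega_1}$.

For o-minimal theories much more is true. By Bays~\cite{bays}, a single $(\kappa,\lambda)$-model with $\kappa>\lambda$ yields all the others, as Lachlan~\cite{lachlan} had proved for stable theories. By Marker~\cite{marker}, a complete type omitted in a model of cardinality greater than $2^{\aleph_0}$ is omitted in arbitrarily large models. Kudaibergenov~\cite{kud} bounded the Hanf number for omitting types in weakly o-minimal theories under an additional atomicity hypothesis. In the other direction, Chernikov and Shelah~\cite{cs} proved that both Hanf numbers are as large as possible for theories without the independence property. Their examples carry two independent linear orders on a single set and so are not dp-minimal. This leaves undecided the classes between o-minimality and dp-minimality. We settle the problem for weakly o-minimal theories, and with it for VC-minimal and dp-minimal theories: neither Hanf number drops.

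From~\cite{cs} we take the plan of alternately enlarging a linear order and reordering the result. The difficulty is that weak o-minimality forbids a second, independent order. We get around this by indexing a family of binary trees by one order and placing the other order on their nodes. No single element then determines a node. Weakly o-minimal structures built from trees with structure on the nodes go back to Herwig, Macpherson, Martin, Nurtazin and Truss~\cite{hmmnt}. The gaps in~\cite{cs} are measured by iterating the function $\operatorname{ded}$, which is compared with exponentiation by means of pcf theory. We enlarge by Hahn products instead, which gives exact bounds and needs no pcf theory.

The note is organized as follows. Section~\ref{basic} collects the facts we need about ordered ultrametric spaces. In Section~\ref{tower} we axiomatize theories $T_\alpha$ and prove by a back-and-forth argument that they are complete and weakly o-minimal. In Section~\ref{sizes} we compute the cardinalities of their models and obtain the main results, Theorems~\ref{two} and~\ref{omit}. The last section carries the result on omitting types over to expansions of real closed fields.

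\section{Basic facts on ultrametric chains}\label{basic}

Recall that a theory is \emph{weakly o-minimal} if in each of its models every definable subset of the universe is a finite union of convex sets~\cite{mms}. We write $a\equiv_A b$ if $a$ and $b$ have the same type over $A$. We will verify weak o-minimality with the following criterion, essentially due to Kulpeshov~\cite{kul}.

\begin{fact}\label{convex}
Let $S$ be a linearly ordered sort of a monster model. Suppose that every finite set is contained in a small set $A$ over which each complete type in $S$ has a convex set of realizations. Then every definable subset of $S$ is a finite union of convex sets.
\end{fact}

\begin{proof}
Let $X\subseteq S$ be definable over such a set $A$, and let $p$ be a complete type over $A$ containing $X$. By saturation, the intersection of the convex hulls of the sets in $p$ is the convex hull of the set of realizations of $p$. So it is contained in $X$. By compactness one of these $A$-definable hulls is contained in $X$. By compactness again, finitely many such hulls cover $X$.
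\end{proof}

\begin{defi}
Let $V$ be a linear order. An \emph{ultrametric chain} over $V$ is a nonempty linear order $X$ with a symmetric function $v:X^2\to V\cup\{\infty\}$ such that $v(x,y)=\infty$ if and only if $x=y$, and
\[ v(x,z)=\min\{v(x,y),v(y,z)\}\quad\text{whenever } x\leq y\leq z. \]
\end{defi}

For any three points, the least of the three values of $v$ is attained at least twice. The function $v(x,\cdot)$ is monotone on each side of $x$. Hence the \emph{closed ball} $B(x,\delta)=\{y:v(x,y)\geq\delta\}$ and the \emph{open ball} $\{y:v(x,y)>\delta\}$ are convex. The open balls of radius $\delta$ inside $B(x,\delta)$ are its \emph{children}, and they are linearly ordered.

\begin{defi}
Let $k$ be an ordered field. An \emph{affine chain} over $(V,k)$ is an ultrametric chain over $V$ in which each closed ball is equipped with an order isomorphism from its set of children onto $k$, given up to composition with the maps $t\mapsto at+b$, $a>0$. We call these isomorphisms \emph{coordinates} and regard them as functions on the ball. They are recorded by the partial function
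\[ \rho(x,y,z)=\frac{f(z)-f(x)}{f(y)-f(x)}\qquad\bigl(x\neq y,\ z\in B(x,v(x,y))\bigr), \]
where $f$ is any coordinate on $B(x,v(x,y))$.
\end{defi}

For $x<y$ the function $\rho(x,y,\cdot)$ is itself a coordinate, so being an affine chain is a first-order property of $(X,V,k,v,\rho)$. If $V$ has no greatest element, every open ball contains a nonempty open interval.

The basic example is the Hahn product $k((V))$. It consists of the functions $V\to k$ with well-ordered support, ordered lexicographically. Here $v(x,y)$ is the least point at which $x$ and $y$ differ, and evaluation at $\delta$ is a coordinate on each closed ball of radius $\delta$. If $V$ has no greatest element, a dense subset of $k((V))$ meets every open ball and so is again an affine chain. The next fact is the usual Hahn embedding argument.

\begin{fact}\label{hahn}
If $X$ is an affine chain over $(V,k)$, then $|X|\leq|k((V))|\leq|k|^{|V|}$.
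\end{fact}

\begin{proof}
Fix a well-ordering of $X$. For each closed ball $B$, let $b(B)$ be its first element and choose a coordinate $f_B$ vanishing at $b(B)$. Put $\hat x(\delta)=f_{B(x,\delta)}(x)$. If $x\neq y$ then $\hat x$ and $\hat y$ differ at $v(x,y)$. If $\hat x(\delta)\neq0$ and $\delta<\delta'$, then $b(B(x,\delta))\notin B(x,\delta')$, so $b(B(x,\delta))$ strictly precedes $b(B(x,\delta'))$. Hence $\hat x$ has well-ordered support.
\end{proof}

We also need to know how one point can be added to a finite set.

\begin{fact}\label{onepoint}
Let $F$ be a finite nonempty subset of an affine chain and let $u\notin F$. Choose $p\in F$ with $\delta=v(p,u)$ maximal. The order and the functions $v,\rho$ on $F\cup\{u\}$ are determined by their restrictions to $F$ together with the following data:
\begin{enumerate}
\item if no $q\in F$ has $v(p,q)=\delta$, the value $\delta$ and the side of $p$ on which $u$ lies;
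\item if $q\in F$ and $v(p,q)=\delta$, the value $r=\rho(p,q,u)$.
\end{enumerate}
The only possible new value of $v$ is $\delta$. The new values of $\rho$ lie in the field generated by the old ones and, in case \textup{(2)}, by $r$.
\end{fact}

\begin{proof}
Let $B=B(p,\delta)$. By maximality the child of $B$ containing $u$ misses $F$, and $v(s,u)=\min\{v(s,p),\delta\}$ for all $s\in F$. The points $u$ and $p$ compare in the same way with elements outside $B$, and they are interchangeable in ratios computed in balls of radius less than $\delta$. No ball of radius greater than $\delta$ contains both $u$ and a point of $F$. It remains to consider $B$ itself. In case (1) only two children of $B$ meet $F\cup\{u\}$, so the ratios are $0$ or $1$ and the order is given. In case (2) the ratios and the order are read off from the function $\rho(p,q,\cdot)$.
\end{proof}

\section{A weakly o-minimal tower of forests}\label{tower}

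Fix a countable ordinal $\alpha\geq1$. Choose a strictly increasing sequence of rationals $(c_\beta:\beta\leq\alpha)$ such that $c_0=0$ and, for limit $\beta$, $c_\beta$ is the supremum in $\RR$ of its predecessors. An induction on $\alpha$ shows that such sequences exist, with any prescribed positive rational as last term.

The theory $T_\alpha$ has linearly ordered sorts $k$, $\Gamma$, $Z$, and $N_\beta$ for $\beta<\alpha$. We think of $Z$ as the set of leaves of a forest whose trees are indexed by elements of $\Gamma$, and of the $N_\beta$ as sets of nodes. Partial functions are represented by their graphs. The axioms are:
\begin{enumerate}
\item $k$ is a real closed field.

\item $h:\Gamma\to k$ is weakly increasing with image $(-\infty,c_\alpha)$. Its fibers over negative elements are singletons, and its other nonempty fibers are dense without endpoints. We write
\[ V_\beta=h^{-1}\bigl((-\infty,c_\beta)\bigr),\qquad \Gamma_\beta=h^{-1}\bigl([c_\beta,c_{\beta+1})\bigr). \]

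\item $\pi:Z\to\Gamma$ is weakly increasing with image $\Gamma\setminus V_0$. Its nonempty fibers $Z_\gamma$ are dense without endpoints.

\item $N_\beta$ is an affine chain over $(V_\beta,k)$, with functions $v_\beta$ and $\rho_\beta$.

\item For $\gamma\in\Gamma_\beta$, a function $m_\beta$ makes $Z_\gamma$ an ultrametric chain over $N_\beta$. The function $m_\beta$ is defined only on pairs from a single such fiber.

\item Every $\nu\in N_\beta$ equals $m_\beta(x,y)$ for some $x<y$. If also $\nu=m_\beta(x',y')$ with $x'<y'$, then $\pi(x)=\pi(x')$, $m_\beta(x,x')>\nu$ and $m_\beta(y,y')>\nu$.

\item If $\gamma\in\Gamma_\beta$, $x\in Z_\gamma$, and $J$ is a nonempty open interval of $N_\beta$, then there are $y<x<y'$ in $Z_\gamma$ with $m_\beta(y,x)\in J$ and $m_\beta(x,y')\in J$.
\end{enumerate}
Axiom~6 says that the trees are binary and that each element of $N_\beta$ is a node of exactly one tree, in exactly one place. Note that $V_\beta$ has no endpoints. Models of $T_\alpha$ are constructed in the next section. We drop the subscripts on $v$, $\rho$ and $m$.

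\begin{defi}
A \emph{configuration} $A$ in a model of $T_\alpha$ consists of a finitely generated subfield of $k$ and finitely many elements of the other sorts, subject to two conditions: $A$ is closed under $h,\pi,m,v,\rho$, and every node in $A$ is $m(x,y)$ for some $x,y\in A$. An \emph{isomorphism} of configurations is a bijection preserving the sorts, the orders, the field operations and these functions.
\end{defi}

Every finite set lies in a configuration. Indeed, add two leaves for each node, close under $m$, then under $v$, $\rho$ and $\pi$, then under $h$, and finally generate a field.

\begin{prop}\label{bf}
Isomorphisms of configurations are elementary, and $T_\alpha$ is complete.
\end{prop}

\begin{proof}
Every model contains the configuration $\QQ$. So it suffices to show that an isomorphism $f:A\to A'$ of configurations in $\omega$-saturated models extends to any given element. As the $c_\beta$ are rational, $f$ preserves membership in $V_\beta$ and $\Gamma_\beta$. We argue by cases, recording which choices are permitted.

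\smallskip
\emph{Case A: an element $r$ of $k$.} By saturation and quantifier elimination for real closed fields, some $r'$ realizes the image of the ordered field type of $r$ over $A\cap k$. Any such $r'$ gives an extension of $f$.

\smallskip
\emph{Case B: an element $\gamma$ of $\Gamma\setminus A$.} By Case~A we may assume that $h(\gamma)\in A$. Send $\gamma$ to any element of the fiber over $f(h(\gamma))$ having the corresponding position with respect to $A'\cap\Gamma$. There is such an element by Axiom~2.

\smallskip
\emph{Case C: an element $z$ of $Z\setminus A$.} By Case~B we may assume that $\gamma=\pi(z)\in A$. If $\gamma$ lies in no $\Gamma_\beta$, or if $A\cap Z_\gamma=\emptyset$, then $A\cup\{z\}$ is a configuration. We send $z$ to any element of $Z_{f(\gamma)}$ in the corresponding position.

Suppose then that $\gamma\in\Gamma_\beta$ and $A\cap Z_\gamma\neq\emptyset$. Choose $a\in A\cap Z_\gamma$ with $u=m(a,z)$ maximal. We claim that $u\notin A$. Otherwise $u=m(x,y)$ with $x<y$ in $A$. By Axiom~6, $x,y\in Z_\gamma$ and one of $m(z,x)$, $m(z,y)$ exceeds $u$, contrary to the choice of $a$.

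Let $F=A\cap N_\beta$. If $F$ is empty, let $J$ be the whole sort $N_\beta$ of the second model. Otherwise take $p$ and $\delta$ as in Fact~\ref{onepoint}, and also $q$ and $r$ if case (2) of that fact applies. By Cases~A and~B we may assume that $\delta$ and $r$ lie in $A$; this adds no leaves and no nodes. Let $J$ be the set of $u'$ such that $v(f(p),u')=f(\delta)$ and
\begin{itemize}
\item in case (1), $u'$ lies on the same side of $f(p)$ as $u$ does of $p$;
\item in case (2), $\rho(f(p),f(q),u')=f(r)$.
\end{itemize}
Then $J$ contains an open ball, hence a nonempty open interval. For $u'\in J$, the child of $B(f(p),f(\delta))$ containing $u'$ misses $f(F)$. So by Fact~\ref{onepoint}, sending $u$ to $u'$ preserves the order, $v$ and $\rho$, and no further values of these functions arise.

By Axiom~7 there is $z'\in Z_{f(\gamma)}$, on the same side of $f(a)$ as $z$ is of $a$, with $u'=m(f(a),z')\in J$. Take any such $z'$. For $b\in A\cap Z_\gamma$ we have $m(a,b)\neq u$, and so
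\[ m(z,b)=\min\{u,m(a,b)\}. \]
Moreover $z$ compares with $b$ as it does with $a$ if $m(a,b)>u$, and as $a$ does with $b$ if $m(a,b)<u$. The same rules hold for $z'$, because $u'\notin A'$. Thus $A\cup\{u,z\}$ is a configuration, and $f$ extends by $u\mapsto u'$, $z\mapsto z'$.

\smallskip
\emph{Case D: a node.} Write it as $m(x,y)$ and apply Case~C twice.
\end{proof}

\begin{prop}\label{wom}
In any model of $T_\alpha$, every definable subset of $k$, $\Gamma$ or $Z$ is a finite union of convex sets.
\end{prop}

\begin{proof}
Let $A$ be a configuration in a monster model. Let $s_1<s<s_2$ lie in one of the three sorts, with $s_1\equiv_A s_2$. By Fact~\ref{convex} it is enough to show that $s\equiv_A s_1$. The three elements have the same position with respect to $A$, and none lies in $A$. We check that $s$ is a permitted image of $s_1$ in the proof of Proposition~\ref{bf}, starting from the identity on $A$.

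For $k$ this is Case~A together with o-minimality. For $\Gamma$, the element $h(s)$ lies weakly between $h(s_1)$ and $h(s_2)$. So $h(s)\equiv_A h(s_1)$, and Case~B applies.

For $Z$, the result for $\Gamma$ gives $\pi(s)\equiv_A\pi(s_1)$ in the same way. This is enough if the first paragraph of Case~C applies to $s_1$. Otherwise all three elements lie in one fiber $Z_\gamma$ with $\gamma\in A\cap\Gamma_\beta$. Choose $a$ for $s_1$ as in Case~C, and put
\[ u_1=m(a,s_1),\qquad u=m(a,s),\qquad u_2=m(a,s_2). \]
Then $u_1\equiv_A u_2$, and $u$ lies weakly between $u_1$ and $u_2$. If $F=\emptyset$ we are done. If not, choose $p$, and $q$ where relevant, for $u_1$. The three nodes lie on the same side of $p$, so $v(p,u)$ lies weakly between $v(p,u_1)$ and $v(p,u_2)$. Hence $v(p,u)\equiv_A v(p,u_1)$. In case (2) of Fact~\ref{onepoint} these values all equal $v(p,q)$, and monotonicity of $\rho(p,q,\cdot)$ gives $\rho(p,q,u)\equiv_A\rho(p,q,u_1)$.

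We may therefore extend the identity on $A$ by $v(p,u_1)\mapsto v(p,u)$ in case (1), and by $\rho(p,q,u_1)\mapsto\rho(p,q,u)$ in case (2). For this extension $u\in J$. So $s$ is a permitted image of $s_1$.
\end{proof}

Given a model of $T_\alpha$, let $L$ be the disjoint union of $k$, $\Gamma$ and $Z$, ordered so that $k<\Gamma<Z$. This order is dense without endpoints. Equip $L$ with all $\emptyset$-definable relations, and call the resulting one-sorted theory $T_\alpha^*$. By Axiom~6 each $N_\beta$ is a definable quotient of a subset of $Z^2$. So the models of $T_\alpha$ and of $T_\alpha^*$ correspond, with the same cardinalities.

\begin{cor}
$T_\alpha^*$ is a complete weakly o-minimal theory in a countable language.
\end{cor}

The nodes themselves are far from weakly o-minimal, since by Axiom~7 the nodes of each tree are dense in $N_\beta$. This is what bounds the number of trees.

\section{Cardinalities of models}\label{sizes}

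We begin with the upper bound.

\begin{lem}\label{upper}
In a model of $T_\alpha$, let $\theta$ be the cofinality of $k$. For every $\beta<\alpha$,
\[ |\Gamma_\beta|\leq|\pi^{-1}(\Gamma_\beta)|\leq|k((V_\beta))|^{\theta}. \]
\end{lem}

\begin{proof}
The order $V_\beta$ has a coinitial subset of size $\theta$ and no least element. Fix $x\in N_\beta$, and for each $\delta$ in this subset choose $y>x$ with $v(x,y)=\delta$. These points are cofinal in $N_\beta$, so $N_\beta$ has cofinality at most $\theta$.

For $z\in\pi^{-1}(\Gamma_\beta)$ let $R(z)=\{m(z,y):y\in Z_{\pi(z)},\ y\neq z\}$. This set is cofinal in $N_\beta$ by Axiom~7. Suppose $z\neq z'$ and $\nu\in R(z)\cap R(z')$. By Axiom~6, $z$ and $z'$ lie in the same fiber and $\nu\leq m(z,z')$. So $R(z)\cap R(z')$ is bounded. Choosing for each $z$ a cofinal subset of $R(z)$ of size at most $\theta$ thus gives an injection, and $|\pi^{-1}(\Gamma_\beta)|\leq|N_\beta|^\theta$. Now apply Fact~\ref{hahn}.
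\end{proof}

Next we build models attaining the bound.

\begin{lem}\label{lower}
Suppose that either
\begin{itemize}
\item[(a)] $\alpha$ is finite, $\lambda$ is infinite, and $k$ is a real closed field of cardinality $\lambda$ containing a well-ordered subset of cardinality $\lambda$; or
\item[(b)] $\lambda=\aleph_0$ and $k=\RR$.
\end{itemize}
Then $T_\alpha$ has a model of cardinality $\beth_\alpha(\lambda)$ whose field sort is $k$.
\end{lem}

\begin{proof}
In both cases the intervals $[c_\beta,c_{\beta+1})$ cover $[0,c_\alpha)$ in $k$. Put $\mu_\beta=\beth_{\beta+1}(\lambda)$. Let $\Gamma$ be the ordered sum of $(-\infty,0)$ and the lexicographic products
\[ \Gamma_\beta=[c_\beta,c_{\beta+1})\times\mu_\beta\times\QQ\qquad(\beta<\alpha), \]
with $h$ the projection to $k$. Axioms~1 and~2 hold, and $|\Gamma_\beta|=\mu_\beta$.

Fix $\beta$ and let $X=k((V_\beta))$. We claim that $X$ and all its nonempty open intervals have cardinality $\mu_\beta$. For $\beta>0$ we have $|k|\leq|V_\beta|=\beth_\beta(\lambda)$, so $|X|\leq\mu_\beta$. The same bound holds for $\beta=0$, using in case (b) that well-ordered subsets of $\RR$ are countable.

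For the other inequality, each nonempty final segment of $V_\beta$ contains a well-ordered set of size $\beth_\beta(\lambda)$. For $\beta=0$ this holds because every nonempty open interval of $k$ is order isomorphic to $k$. For successor $\beta$ we find the set in a fiber of $h$. For limit $\beta$ we take a union of such sets, one from each sufficiently late level. So every open ball of $X$ has at least $2^{\beth_\beta(\lambda)}=\mu_\beta$ elements. Every nonempty open interval contains an open ball, and the claim follows.

Let $S$ be the set of functions $X\to\{-1,0,1\}$ with finite support. By the claim and a recursion of length $\mu_\beta$, there are pairwise disjoint dense sets
\[ D(\gamma,s,\varepsilon)\subseteq X\qquad(\gamma\in\Gamma_\beta,\ s\in S,\ \varepsilon=\pm1). \]
For $z\in S$ and $\nu\in X$, let $z|\nu$ agree with $z$ below $\nu$ and vanish from $\nu$ on. For $\gamma\in\Gamma_\beta$ define
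\[ Z_\gamma=\{z\in S:\nu\in D(\gamma,z|\nu,z(\nu))\text{ for all }\nu\in\supp z\}. \]
This set contains $0$ and is closed under the operations $z\mapsto z|\nu$. Order it lexicographically, and let $m(z,z')$ be the least point at which $z$ and $z'$ differ. Let $N_\beta\subseteq X$ be the set of values of $m$ on pairs of distinct elements of the sets $Z_\gamma$, $\gamma\in\Gamma_\beta$. Let $Z$ be the ordered sum of all the $Z_\gamma$. Axiom~5 is clear.

For Axiom~6, suppose $x<y$ in $Z_\gamma$ and $m(x,y)=\nu$. Put $s=x|\nu=y|\nu$. One of $x(\nu)$, $y(\nu)$ is some $\varepsilon\neq0$, so $\nu\in D(\gamma,s,\varepsilon)$. By disjointness $\nu$ determines $\gamma$, $s$ and $\varepsilon$, and the other value must be $0$. So $\nu$ determines the fiber and the restrictions of $x$ and of $y$ to $(-\infty,\nu]$, as required.

For Axiom~7, let $z\in Z_\gamma$, let $\varepsilon=\pm1$, and let $J$ be a nonempty open interval of $X$. Shrink $J$ so that it misses $\supp z$. Then $s=z|\nu$ does not depend on $\nu\in J$. Pick $\nu\in J\cap D(\gamma,s,\varepsilon)$, and let $y$ be $s$ with its value at $\nu$ changed to $\varepsilon$. Then $y\in Z_\gamma$ and $m(z,y)=\nu$, and $y>z$ exactly when $\varepsilon=1$.

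This also shows that $N_\beta$ is dense in $X$, which gives Axiom~4. By Axiom~7 the fibers $Z_\gamma$ have no endpoints. They are dense because, given $x<y$, any $x'>x$ with $m(x,x')>m(x,y)$ lies between them. This gives Axiom~3. The model has cardinality $\sup_{\beta<\alpha}\mu_\beta=\beth_\alpha(\lambda)$.
\end{proof}

We can now prove the main results. Let $P$ be the predicate for $k$.

\begin{thm}\label{two}
Let $1\leq n<\omega$ and let $\lambda$ be infinite. The weakly o-minimal theory $T_n^*$ has a $(\kappa,\lambda)$-model if and only if $\lambda\leq\kappa\leq\beth_n(\lambda)$.
\end{thm}

\begin{proof}
Suppose $|k|=\lambda$, so that $|V_0|=\lambda$. If $|V_\beta|\leq\beth_\beta(\lambda)$, then Lemma~\ref{upper} bounds the sizes of $\Gamma_\beta$ and $\pi^{-1}(\Gamma_\beta)$ by
\[ \bigl(\lambda^{\beth_\beta(\lambda)}\bigr)^\lambda=\beth_{\beta+1}(\lambda). \]
Since $V_{\beta+1}=V_\beta\cup\Gamma_\beta$ and $\Gamma=V_n$, the model has size at most $\beth_n(\lambda)$ by induction.

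Conversely, a field as in Lemma~\ref{lower}(a) exists by compactness. That lemma gives a $(\beth_n(\lambda),\lambda)$-model, and we pass to elementary submodels containing $k$.
\end{proof}

Let $p_\infty(x)$ say that $x\in k$ and that $x$ exceeds every integer. By Proposition~\ref{bf} this determines a complete type over $\emptyset$. It is omitted exactly when $k$ is Archimedean.

\begin{thm}\label{omit}
Let $1\leq\alpha<\omega_1$. The weakly o-minimal theory $T_\alpha^*$ has a model of cardinality $\kappa$ omitting the complete type $p_\infty$ if and only if $\aleph_0\leq\kappa\leq\beth_\alpha$.
\end{thm}

\begin{proof}
Such models exist by Lemma~\ref{lower}(b) and the L\"owenheim--Skolem theorem.

Conversely, suppose $k$ is Archimedean, so that $k\subseteq\RR$ and $\theta=\aleph_0$. By the continuity of the sequence $(c_\beta)$,
\[ V_\beta=V_0\cup\bigcup_{\xi<\beta}\Gamma_\xi\qquad\text{for all }\beta\leq\alpha. \]
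We show by induction that $|\pi^{-1}(\Gamma_\beta)|\leq\beth_{\beta+1}$. As $V_0$ embeds in $\RR$, we have $|k((V_0))|\leq2^{\aleph_0}$, and Lemma~\ref{upper} gives the case $\beta=0$. For $\beta>0$ the displayed equation and the inductive hypothesis give $|V_\beta|\leq\beth_\beta$. Hence $|k((V_\beta))|^{\aleph_0}\leq\beth_{\beta+1}$, and Lemma~\ref{upper} applies again. Since $\Gamma=V_\alpha$, the model has size at most $\beth_\alpha$.
\end{proof}

A weakly o-minimal theory is dp-minimal~\cite[Theorem 4.1]{dgl}, VC-minimal~\cite{adler} and distal~\cite{simon}. Together with the theorems of Vaught and Morley, this gives:

\begin{cor}
For each of the classes of countable weakly o-minimal, VC-minimal, dp-minimal and distal theories, the Hanf number for two-cardinal models is $\beth_\omega$, and the Hanf number for omitting a complete $1$-type is $\beth_{\omega_1}$.
\end{cor}

\section{Weakly o-minimal fields}\label{fields}

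In this section we show that a field structure does not restore Marker's theorem. There is no two-cardinal question for definable subsets of a weakly o-minimal field, since every infinite one contains an interval and so has the cardinality of the field.

Start with the model of $T_\alpha$ given by Lemma~\ref{lower}(b), and let $L$ be its one-sorted version. Add a sort for the divisible ordered Abelian group $G=k((L))$. Equip it with the map $w$ sending $x$ to the least element of its support, with $w(0)=\infty$, and with the ratio
\[ \sigma(x,y)=x(w(y))/y(w(y))\in k\qquad(y\neq0,\ w(x)\geq w(y)). \]
Call the result $\mathfrak{B}$. Next add a sort for the real closed Hahn field $K=k((G))$. Equip it with its valuation $v:K\to G\cup\{\infty\}$, and with the function $\Res(x,y)$ which is the residue of $x/y$ if $y\neq0$ and $v(x)\geq v(y)$, and is $0$ otherwise. Let $U_\alpha$ be the complete theory of the whole structure. From now on we work in a monster model of $U_\alpha$ and keep the same names for its parts.

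\begin{lem}\label{group}
Every elementary map of $L$ is elementary in $\mathfrak{B}$. Complete types of $\mathfrak{B}$ in the sorts $k$ and $G$ have convex sets of realizations.
\end{lem}

\begin{proof}
Consider pairs $(f,g)$ of the following kind. The map $f$ is an isomorphism between finite-dimensional ordered $\QQ$-subspaces $A,A'$ of $G$. The map $g$ is an elementary map of $L$ with small domain, and $g$ carries the values of $w$ and $\sigma$ on $A$ to the corresponding values on $A'$. We show that these pairs form a back-and-forth system. The map $g$ extends to any element by saturation.

Let $x\in G\setminus A$. Nonzero elements with distinct values of $w$ are linearly independent, so there is $a\in A$ with $w(x-a)$ maximal. If $w(x-a)\notin w(A)$, put $t(x)=w(x-a)$. Otherwise choose $y\in A$ with $w(y)=w(x-a)$ and put $t(x)=\sigma(x-a,y)$. In the second case, maximality says that $t(x)$ is not of the form $\sigma(b,y)$ with $b\in A$. In both cases
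\[ w(b+q(x-a))=\min\{w(b),w(x-a)\}\qquad(b\in A,\ q\in\QQ^\times). \]
Hence the signs, values and ratios of the elements of $A+\QQ x$ are determined by those on $A$, by $t(x)$, and by the sign of $x-a$. Extend $g$ to $t(x)$ and then to the definable closure of its domain. Choose $x'$ so that $x'-f(a)$ has the sign of $x-a$, and so that $w(x'-f(a))$, respectively $\sigma(x'-f(a),f(y))$, equals $g(t(x))$. Any such $x'$ extends $f$.

So the pairs are elementary. Taking $A=0$ gives the first assertion, and hence convexity in $k$.

Now let $x_1<x<x_2$ in $G$, where $x_1$ and $x_2$ have the same type over a set $C=A\cup\operatorname{dom}g$ as above. Choose $a$, and $y$ if needed, for $x_1$. The three elements lie on the same side of $a$, and $t$ is monotone on $[x_1,x_2]$. Since $L$ is weakly o-minimal, $t(x)$ and $t(x_1)$ have the same type in $L$ over $\operatorname{dom}g$. Thus $x$ is a permitted image of $x_1$ over $C$. Every finite set lies in such a $C$, so convexity in $G$ follows.
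\end{proof}

We use quantifier elimination for real closed valued fields in the three-sorted language~\cite{mellor}. It persists under enrichment of the value group and residue field because no function symbol leads from these sorts to the field~\cite[Appendix A]{rideau}.

\begin{fact}\label{qe}
Let $K$ be a real closed field with a nontrivial convex valuation. Let its value group and residue field be jointly expanded, possibly with new sorts, to a structure $\mathfrak{B}$. Then every formula with free variables $\bar x$ in $K$ is equivalent to a Boolean combination of
\begin{itemize}
\item inequalities $Q(\bar x)>0$, and
\item formulas of $\mathfrak{B}$ applied to terms $v(Q(\bar x))$ and $\Res(Q(\bar x),Q'(\bar x))$,
\end{itemize}
where $Q$ and $Q'$ are polynomials over $\mathbb{Z}$.
\end{fact}

\begin{prop}\label{field}
In any model of $U_\alpha$, every definable subset of $K$ is a finite union of convex sets.
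\end{prop}

\begin{proof}
The other sorts are interpretable in $K$ with its induced structure, so we may take parameters from a small real closed subfield $K_0$. Let $B_0$ consist of the values and residues of $K_0$. Let $a<b<c$ with $a\equiv_{K_0}c$. By Fact~\ref{convex} it suffices to show that $b\equiv_{K_0}a$.

The three elements lie in the same cut of $K_0$, so each polynomial over $K_0$ has the same sign at $a$ and at $b$. By Fact~\ref{qe} it remains to show that the terms $v(Q(x))$ and $\Res(Q(x),Q'(x))$, for $Q,Q'\in K_0[x]$, have the same joint type in $\mathfrak{B}$ at $x=a$ and at $x=b$.

\smallskip
\emph{Case A: $v(a-d)\notin v(K_0)$ for some $d\in K_0$.} Put $t(x)=v(x-d)$. This is monotone on $[a,c]$, so by Lemma~\ref{group}, $t(a)$ and $t(b)$ have the same type in $\mathfrak{B}$ over $B_0$. Expand a nonzero polynomial in powers of $x-d$. As $v(K_0^\times)$ is divisible, the nonzero summands have distinct valuations at $a$, and the same summand has least valuation at $a$ and at $b$. So each term is given at $a$ and at $b$ by the same $B_0$-definable function of $t(x)$.

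\smallskip
\emph{Case B: there are $d,e\in K_0$ with $v(a-d)=v(e)$ and $\Res(a-d,e)$ outside the residue field of $K_0$.} Put $t(x)=\Res(x-d,e)$. Again $t$ is monotone on $[a,c]$, so $t(a)$ and $t(b)$ have the same type over $B_0$. Both are transcendental over the residue field of $K_0$, which is real closed. Write a nonzero polynomial as $e'R((x-d)/e)$, where $e'\in K_0$, the coefficients of $R$ have nonnegative valuation, and the reduction $\bar R$ is nonzero. At $x=a$ and at $x=b$ its valuation is $v(e')$, and its quotient by $e'$ has residue $\bar R(t(x))$. We conclude as in Case~A.

\smallskip
\emph{Case C: Cases A and B fail.} Then for each $d\in K_0$ there is $e\in K_0$ with $v(a-d-e)>v(e)$. The set of $x$ with $v(x-d-e)>v(e)$ is convex and contains $a$ and $c$, so it contains $b$. Every polynomial over $K_0$ is a constant times a product of factors $x-d$ and $(x-d)^2+d'^2$. Leading terms do not cancel in a sum of squares. So for every nonzero $Q$ there is $e\in K_0$ with $v(Q(a)-e)>v(e)$ and $v(Q(b)-e)>v(e)$. All the terms therefore take the same values at $a$ and at $b$.
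\end{proof}

Let $U_\alpha^*$ be the theory of $K$ with all its $\emptyset$-definable relations. By Proposition~\ref{field} it is a weakly o-minimal expansion of the theory of real closed fields.

Let $q_\infty(x)$ say that $v(x)\geq0$ and that $x$ exceeds every integer. The residue of any realization satisfies $p_\infty$. The computation in Case~B applies with $K_0$ the field of real algebraic numbers, $d=0$ and $e=1$. Together with Lemma~\ref{group}, it shows that $q_\infty$ determines a complete type. This type is omitted exactly when $k$ is Archimedean.

The structure we started from omits $q_\infty$ and has cardinality at least $\beth_\alpha$. In any model of $U_\alpha$, the function $w(x-y)$ makes $G$ an affine chain over $(L,k)$, and $v(x-y)$ makes $K$ an affine chain over $(G,k)$. If $q_\infty$ is omitted then $|L|\leq\beth_\alpha$ by Theorem~\ref{omit}. Two applications of Fact~\ref{hahn} give $|K|\leq\beth_{\alpha+2}$. We have proved:

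\begin{thm}
For every countable $\alpha\geq1$ there are a weakly o-minimal theory expanding that of real closed fields, in a countable language, and a complete $1$-type which is omitted in a model of cardinality $\beth_\alpha$ but in no model of cardinality greater than $\beth_{\alpha+2}$. Hence the Hanf number for omitting a complete type in such theories is $\beth_{\omega_1}$.
\end{thm}

\begin{thebibliography}{99}

\bibitem{adler} H.~Adler, \emph{Theories controlled by formulas of Vapnik--Chervonenkis codimension 1}, preprint, 2008.

\bibitem{bays} T.~Bays, \emph{Some two-cardinal results for o-minimal theories}, J. Symbolic Logic 63 (1998).

\bibitem{cs} A.~Chernikov and S.~Shelah, \emph{On the number of Dedekind cuts and two-cardinal models of dependent theories}, J. Inst. Math. Jussieu 15 (2016); arXiv:1308.3099.

\bibitem{dgl} A.~Dolich, J.~Goodrick and D.~Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Form. Log. 52 (2011).

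\bibitem{hmmnt} B.~Herwig, H.~D.~Macpherson, G.~Martin, A.~Nurtazin and J.~K.~Truss, \emph{On $\aleph_0$-categorical weakly o-minimal structures}, Ann. Pure Appl. Logic 101 (2000).

\bibitem{kud} K.~Zh.~Kudaibergenov, \emph{Small extensions of models of o-minimal theories and absolute homogeneity}, Siberian Adv. Math. 18 (2008).

\bibitem{kul} B.~Sh.~Kulpeshov, \emph{Weakly o-minimal structures and some of their properties}, J. Symbolic Logic 63 (1998).

\bibitem{lachlan} A.~H.~Lachlan, \emph{A property of stable theories}, Fund. Math. 77 (1972).

\bibitem{mms} D.~Macpherson, D.~Marker and C.~Steinhorn, \emph{Weakly o-minimal structures and real closed fields}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{marker} D.~Marker, \emph{Omitting types in o-minimal theories}, J. Symbolic Logic 51 (1986).

\bibitem{mellor} T.~Mellor, \emph{Imaginaries in real closed valued fields}, Ann. Pure Appl. Logic 139 (2006).

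\bibitem{morley} M.~Morley, \emph{Omitting classes of elements}, in: The Theory of Models, North-Holland, 1965.

\bibitem{rideau} S.~Rideau, \emph{Some properties of analytic difference valued fields}, J. Inst. Math. Jussieu 16 (2017).

\bibitem{shelah} S.~Shelah, \emph{The Hanf number of omitting complete types}, Pacific J. Math. 50 (1974).

\bibitem{simon} P.~Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013).

\bibitem{vaught} R.~L.~Vaught, \emph{A L\"owenheim--Skolem theorem for cardinals far apart}, in: The Theory of Models, North-Holland, 1965.

\end{thebibliography}

\end{document}
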